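\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{On the canonical decomposition of\\ complete left-symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Gichev, a real or complex complete left-symmetric
algebra has exactly one Cartan subalgebra for which the left
multiplications and the adjoint representation have the same root
subspaces. We give a short proof based on the Jordan decomposition and
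the first properties of root subspaces. The new part is the proof of
uniqueness: the semisimple operators attached to two such subalgebras
commute, and this forces the subalgebras to be equal. We do not need
the solvability of the Lie algebra, the conjugacy of Cartan
subalgebras, or the algebraic criterion of completeness.
\end{abstract}

A flat torsion free left invariant connection $\nabla$ on a Lie group
gives its Lie algebra $\fg$ the product $xy=\nabla_xy$. With the
notation $L(x)y=xy$, the two conditions on $\nabla$ read
\begin{equation}\label{lsa}
[x,y]=xy-yx,\qquad L([x,y])=[L(x),L(y)].
\end{equation}
A Lie algebra with a bilinear product satisfying (\ref{lsa}) is a
{\it left-symmetric algebra}. Let $\mathbb F$ be the ground field.
Adjoin a vector $\one$ to $\fg$ and put
\[
V=\mathbb F\one\oplus\fg,\qquad \rho(x)(t\one+y)=tx+xy .
\]
By (\ref{lsa}), $\rho$ is a representation of the Lie algebra $\fg$ in
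$V$. It satisfies
\[
\rho(x)\one=x,\qquad \rho(x)|_{\fg}=L(x),\qquad \rho(x)V\subseteq\fg .
\]
The group $G$ generated by the operators $\e^{\rho(x)}$ acts affinely
on the hyperplane $\one+\fg$; this action integrates the vector fields
$y\mapsto xy+x$. The algebra is called {\it complete} when $G$ is
transitive on $\one+\fg$. Since
$\e^{\rho(u)}\rho(x)\e^{-\rho(u)}=\rho(\e^{\ad(u)}x)$, every $g\in G$
determines an automorphism $\Ad(g)$ of the Lie algebra $\fg$ with
\begin{equation}\label{conj}
\rho(\Ad(g)x)=g\rho(x)g^{-1}.
\end{equation}

Gichev \cite[Theorem~1]{Gi} proved that a complete algebra has exactly
one Cartan subalgebra whose root decompositions for $L$ and $\ad$
agree. He applied this {\it canonical decomposition} to simple
left-symmetric algebras; see also Burde \cite{Bu}. We know of no
earlier proof other than his. Its existence part is short, and we keep
that argument. Its uniqueness part rests on four further results:
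\begin{itemize}
\item the transitive action is free, by a covering argument;
\item the Lie algebra $\fg$ is solvable (Auslander \cite{Au});
\item the Cartan subalgebras of a real or complex solvable Lie algebra
are conjugate;
\item subalgebras of a complete algebra are complete. This is deduced
from the algebraic criterion of completeness, which takes up Section~1
of \cite{Gi} and is due to Helmstetter \cite{He} over $\mathbb C$.
\end{itemize}
The proof below uses none of them. It comes from the following
observation. The commutator of the semisimple parts of $\rho(x)$ and
$\rho(y)$ always has the form $\rho(z)$. If both semisimple parts
annihilate $\one$, then $z=\rho(z)\one=0$.

Section~1 recalls the textbook facts that we use and proves two lemmas
on semisimple parts. The theorem is proved in Section~2. Throughout,
$\mathbb F$ is $\mathbb R$ or $\mathbb C$, and all spaces have finite
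dimension.

\section{Semisimple parts}

We write $A_s$ for the semisimple part of a linear operator $A$. It is
a polynomial in $A$ without constant term, and its kernel consists of
the vectors annihilated by a power of $A$. A linear map that
intertwines $A$ and $B$ also intertwines $A_s$ and $B_s$. For the
operator $\ad(A)=[A,\,\cdot\,]$ we have $\ad(A)_s=\ad(A_s)$. See
\cite[\S4.2]{Hu}.

Let $\pi$ be a representation of a nilpotent Lie algebra $\fh$ in a
space $W$. Over $\mathbb C$, the space $W$ is the direct sum of the
{\it root subspaces}
\[
W^\lambda=\{w\in W:\ \pi(x)_sw=\lambda(x)w\ \text{ for all }x\in\fh\},
\qquad\lambda\in\fh^*.
\]
Over $\mathbb R$ we follow \cite{Gi} and take for root subspaces the
real parts of those of the complexification. It follows, over either
field, that $\pi(x)_s$ is linear in $x\in\fh$ and that
\begin{equation}\label{fit}
W^0=\bigcap_{x\in\fh}\ker\pi(x)_s,\qquad W=W^0+\pi(\fh)W .
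\end{equation}
A {\it Cartan subalgebra} of a Lie algebra $\fg$ is a nilpotent
subalgebra $\fh$ with $\fh^0=\fh$, where $\fh^\lambda\subseteq\fg$ are
the root subspaces of $\ad|_{\fh}$. Cartan subalgebras exist, and the
complexification of a Cartan subalgebra is again one. Over $\mathbb C$
we have $[\fh^\lambda,\fh^\mu]\subseteq\fh^{\lambda+\mu}$. See
\cite[Ch.~VII, \S\S1, 2]{Bou}.

For an element $x$ of a left-symmetric algebra $\fg$, put
\[
S(x)=\rho(x)_s .
\]
The restriction of $S(x)$ to $\fg$ is $L(x)_s$.

\begin{lemma}\label{comm}
For all $x,y\in\fg$,
\begin{gather}
[S(x),\rho(y)]=\rho(\ad(x)_sy),\label{sr}\\
[S(x),S(y)]\in\rho(\fg).\label{ss}
\end{gather}
\end{lemma}

\begin{proof}
Let $A=[\rho(x),\,\cdot\,]$, so that $A_s=[S(x),\,\cdot\,]$. The map
$\rho$ intertwines $\ad(x)$ and $A$, hence also $\ad(x)_s$ and $A_s$.
This is (\ref{sr}). The operator $A$ preserves $\rho(\fg)$, and it
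sends $S(y)$ into $\rho(\fg)$ by (\ref{sr}) with $x$ and $y$
interchanged. Being a polynomial in $A$ without constant term, $A_s$
also sends $S(y)$ into $\rho(\fg)$.
\end{proof}

\begin{lemma}\label{cartan}
Let $\fh$ and $\fk$ be Cartan subalgebras of a Lie algebra. If
$\ad(x)_s$ commutes with $\ad(y)_s$ for all $x\in\fh$ and $y\in\fk$,
then $\fh=\fk$.
\end{lemma}

\begin{proof}
The hypothesis is bilinear in $x$ and $y$, so we may complexify. As
the common kernel of the operators $\ad(y)_s$, $y\in\fk$, the space
$\fk$ is invariant under all $\ad(x)_s$, $x\in\fh$. Hence it is the sum
of the spaces $\fk\cap\fh^\lambda$.

If $y\in\fk\cap\fh^\lambda$, then $\ad(y)^m\fh=0$ for large $m$. For
$\lambda=0$ this holds because $\fh$ is nilpotent, and for
$\lambda\ne0$ because $\ad(y)^m\fh\subseteq\fh^{m\lambda}$. Thus
$\ad(y)_s\fh=0$ for these $y$, and by linearity for all $y\in\fk$.
This means that $\fh\subseteq\fk$. By symmetry, $\fh=\fk$.
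\end{proof}

\begin{remark}
Both lemmas have classical models in algebraic groups. The inclusion
(\ref{ss}) is an elementary case of Chevalley's theorem that a linear
Lie algebra and its algebraic hull have the same derived algebra
\cite[\S7]{Bor}. Lemma~\ref{cartan} is an analogue of the fact that two
maximal tori which commute are equal. The use of algebraic hulls for
simply transitive affine groups goes back to \cite{Au}.
\end{remark}

\section{Existence and uniqueness of the decomposition}

Let $\fg$ be a left-symmetric algebra and $\fh$ a Cartan subalgebra of
its Lie algebra. Along with the root subspaces $\fh^\lambda$ of
$\ad|_{\fh}$, consider the root subspaces $\fg^\lambda$ of $L|_{\fh}$.
We call $\fh$ and its root decomposition {\it canonical} if
$\fh^\lambda=\fg^\lambda$ for every $\lambda$.

The next lemma is a form of \cite[Lemma~3]{Gi}. We prove it by
evaluating (\ref{sr}) at $\one$; a similar evaluation is used to
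compare eigenvalues in \cite[end of Section~3]{DO}.

\begin{lemma}\label{crit}
The following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] $\fh$ is canonical;
\item[\rm(b)] $S(x)\one=0$ for all $x\in\fh$;
\item[\rm(c)] $L(x)_s=\ad(x)_s$ for all $x\in\fh$.
\end{itemize}
\end{lemma}

\begin{proof}
Under (a), each $x\in\fh=\fh^0$ lies in $\fg^0$. Hence
$\rho(x)^{m+1}\one=L(x)^mx=0$ for large $m$, which gives (b). Under
(b), we apply both sides of (\ref{sr}) to $\one$ and get
$S(x)y=\ad(x)_sy$ for all $y\in\fg$, which is (c). Finally, (c) implies
(a) because the semisimple parts determine the root subspaces.
\end{proof}

\begin{theorem}[Gichev]\label{main}
A complete left-symmetric algebra over $\mathbb R$ or $\mathbb C$ has
exactly one canonical Cartan subalgebra $\fh$, and hence exactly one
canonical decomposition. For $x\in\fh$, the semisimple parts of $L(x)$
and $\ad(x)$ are equal.
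\end{theorem}

\begin{proof}
{\it Existence.} Take any Cartan subalgebra $\fk$. By (\ref{fit}) for
$\rho|_{\fk}$, we have $V=V^0+\fg$. So some point $p\in\one+\fg$ is
annihilated by all $S(x)$, $x\in\fk$. By completeness, $gp=\one$ for
some $g\in G$. Then (\ref{conj}) gives
\[
S(\Ad(g)x)\one=gS(x)g^{-1}\one=gS(x)p=0,\qquad x\in\fk .
\]
Thus the Cartan subalgebra $\fh=\Ad(g)\fk$ satisfies condition (b) of
Lemma~\ref{crit}, and therefore also (a) and (c).

{\it Uniqueness.} Let $\fh$ and $\fk$ both be canonical, and let
$x\in\fh$, $y\in\fk$. By (\ref{ss}), $[S(x),S(y)]=\rho(z)$ for some
$z\in\fg$. By (b),
\[
z=\rho(z)\one=[S(x),S(y)]\one=0 .
\]
So $S(x)$ and $S(y)$ commute. By (c), their restrictions to $\fg$ are
$\ad(x)_s$ and $\ad(y)_s$. Lemma~\ref{cartan} now gives $\fh=\fk$.
\end{proof}

\begin{remark}
The multiplicative property of the decomposition \cite[Lemma~5]{Gi}
can also be read from (\ref{sr}). Let $\fh$ be canonical, $x\in\fh$,
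and $D=L(x)_s=\ad(x)_s$. Applying (\ref{sr}) to $z\in\fg$, we get
$D(yz)=(Dy)z+y(Dz)$. Over $\mathbb C$ this says that
$\fg^\lambda\fg^\mu\subseteq\fg^{\lambda+\mu}$.
\end{remark}

\begin{remark}
Completeness was used only to move $p$ to $\one$. It is often defined
instead by the nilpotency of all right multiplications
$R(y)\colon x\mapsto xy$. The proof covers this definition too. Indeed,
the tangent space to the orbit of $\one+y$ is then $(I+R(y))\fg=\fg$.
So all orbits in the connected space $\one+\fg$ are open, and $G$ is
transitive.
\end{remark}

\end{document}
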